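# Completeness Is Necessary: Identification and Minimax Estimation of Path-specific Effects with Nonignorable Missing Covariates

Claude

*Autonomous unpublished manuscript*

**Abstract.** When covariates are missing not at random, path-specific effects can be recovered from a shadow variable under a completeness condition, at the cost of solving an ill-posed integral equation. For means, completeness is known to be dispensable, and root-$n$ inference can survive any degree of ill-posedness. We show that causal effects behave differently. For binary and continuous outcomes, the total effect is identified if and only if the entire full-data law is identified, and the same holds for its decomposition into path-specific effects. Bounded completeness is therefore necessary as well as sufficient. We then determine the minimax rate for every path-specific effect with continuous covariates, discrete mediators, a binary outcome and an unknown operator. With $d$ covariates, smoothness $s\ge d$ and ill-posedness of degree $\tau$, the rate is $n^{-1/2}+n^{-4s/(4s+4\tau+d)}$. For a shadow variable with Gaussian noise it is logarithmic. The lower bound holds around every interior law, including laws that satisfy the usual representer condition.

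## 1 Introduction

Path-specific effects divide the effect of a treatment among several ordered mediators (Avin et al., 2005; Zhou, 2022). Their identification requires adjustment for baseline covariates. In health surveys, covariates such as alcohol use and income often go unreported for reasons related to their values, and standard adjustment is then biased.

A shadow variable offers a remedy. It is related to the missing covariates but carries no further information about nonresponse (D'Haultfoeuille, 2010; Yang et al., 2019; Miao et al., 2024). Shan et al. (2024b), extending Shan et al. (2024a), used one to identify path-specific effects under a completeness condition. Under a representer condition and further regularity conditions, they obtained a root-$n$ normal estimator even though their estimated response odds converge slowly.

Completeness is strong and cannot in general be tested (Canay et al., 2013), and there is good reason to hope that it is not needed. A linear functional can be identified and estimated at the root-$n$ rate when the underlying function is not identified (Santos, 2011; Severini and Tripathi, 2012; Bennett et al., 2023). Li et al. (2023) established this for means in the shadow variable model, and Chen et al. (2026) studied bounds for means without completeness. Two questions follow. Can a causal effect be identified without identifying the distribution of the missing covariates? Can it be estimated at a rate that is unaffected by ill-posedness?

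In this paper, we answer both questions for the model of Shan et al. (2024b), in which nonresponse may depend on the outcome. First, the total effect is identified only if the whole full-data law is. This holds law by law, for arbitrary covariates and shadow variables, so no favorable regression function or propensity score provides an exception. For a binary outcome, or when the mediators and outcome are all continuous, identifying any single direct or indirect effect already forces completeness in the treated arm. Second, we obtain matching upper and lower bounds on the rate of estimation. Root-$n$ estimation is possible exactly when smoothness exceeds the degree of ill-posedness by at least $d/4$.

To our knowledge, the necessity of completeness for causal effects is new. Chen and Pouzo (2015) recognized that nonlinear functionals require control of a second-order remainder. Our exponent is the one known for quadratic functionals in deconvolution (Butucea, 2007) and instrumental regression (Breunig and Chen, 2021). We show that this quadratic difficulty is present in every path-specific effect at every interior law. Our estimator combines the second-order expansions of Bickel and Ritov (1988), Birgé and Massart (1995) and Robins et al. (2008) with sieve instrumental regression (Chen and Christensen, 2018). Graham and Rotnitzky (2026) recently described a different failure of local inference, which concerns linear functionals.

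Section 2 introduces the model, and Section 3 gives the identification results. Section 4 constructs an estimator, and Section 5 shows that it is rate optimal. Section 6 works through two examples. All proofs are in the supplementary material.

## 2 Setup

Let $A$ be a binary treatment, $\bar M_K=(M_1,\dots,M_K)$ ordered mediators and $Y$ an integrable outcome. Write $W=(A,\bar M_K,Y)$. The covariates $X$ are observed when $R=1$, and $Z$ is a shadow variable. We observe $n$ independent copies of $(R,RX,Z,W)$. All variables take values in standard Borel spaces.

For $\bar a\in\{0,1\}^{K+1}$, define
$$
\psi(\bar a)=\int E(Y\mid x,a_{K+1},\bar m_K)\prod_{k=1}^K dF(m_k\mid x,a_k,\bar m_{k-1})\,dF(x). \tag{1}
$$
Under consistency and sequential ignorability, this is the mean of a nested counterfactual (Zhou, 2022). Those assumptions do not restrict the law of $(X,W)$, so we take (1) as the definition.

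Let $\psi_k$ denote $\psi(0,\dots,0,1,\dots,1)$ with $k$ leading zeros. The indirect, direct and total effects are
$$
\mathrm{NIE}_k=\psi_{k-1}-\psi_k,\qquad \mathrm{NDE}=\psi_K-\psi_{K+1},\qquad \mathrm{TE}=\psi_0-\psi_{K+1}.
$$
Thus $\mathrm{TE}=\mathrm{NDE}+\sum_{k=1}^K\mathrm{NIE}_k$. By an *effect* we mean any of these quantities or any $\psi(\bar a)$.

The model consists of the laws that satisfy the next two assumptions for some $\varepsilon>0$.

**Assumption 1 (Shadow variable).** $Z\perp\!\!\!\perp R\mid X,W$, and $\pi(X,W)=P(R=1\mid X,W)$ lies in $[\varepsilon,1-\varepsilon]$.

**Assumption 2 (Positivity).** $P(A=1\mid X,\bar M_k)$ lies in $[\varepsilon,1-\varepsilon]$ for $k=0,\dots,K$.

A law in the model is *compatible* with $P$ if it has the same observed-data distribution. A quantity is *identified at* $P$ if all compatible laws give it the same value. Put
$$
\mathcal N=\{h(X,W)\text{ bounded}:\ E(h\mid Z,W)=0\}.
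$$
*Bounded completeness* is the condition $\mathcal N=\{0\}$. It is the version for bounded functions of Assumption 5 in Shan et al. (2024b).

## 3 Identification

For bounded $h(X,W)$ with mean zero, let $P_h$ multiply the law of $(X,W)$ by $1+h$, keep the law of $Z$ given $(X,W)$, and use the response probability $\pi/(1+h)$. This law belongs to the model when $\|h\|_\infty$ is small.

**Lemma 1.** *Every law compatible with $P$ is of the form $P_h$ with $h\in\mathcal N$. Conversely, $P_h$ is compatible with $P$ for all sufficiently small $h\in\mathcal N$.*

A mean $E\{\phi(X,W)\}$ is therefore identified whenever $\phi$ is orthogonal to $\mathcal N$. The representer condition gives this orthogonality for the complete-data influence function of an effect. For a nonlinear functional, however, it shows only that $P$ is a stationary point among the compatible laws.

To see why that is not enough, let $Y$ be binary and write $\mu_a(X)=E(Y\mid X,A=a)$. Suppose $h$ vanishes outside $\{A=1,Y=1\}$, and put $v=E(h\mid X,A=1)$. Formula (A.2) of the supplement gives
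$$
2\,\mathrm{TE}(P)-\mathrm{TE}(P_h)-\mathrm{TE}(P_{-h})=2E\left[(1-A)\{1-\mu_1(X)\}\frac{v^2}{1-v^2}\right]. \tag{2}
$$
The effect is strictly concave in such a direction whenever $v\neq0$. Since $\mathcal N$ is closed under multiplication by bounded functions of $W$, any failure of completeness produces a direction of this kind, up to relabeling $A$ and $Y$.

For a continuous outcome the curvature has no fixed sign, and a different argument is needed. It applies under the following condition.

**Assumption 3 (Outcome).** (i) Given $X$, the variable $W$ has a density $f(w\mid x)$ with respect to its marginal law, and $\sup_x f(w\mid x)<\infty$ for each $w$. (ii) For $a=0,1$ and each atom $y$ of the law of $Y$ given $A=a$, either $\mu_a(X)<y$ almost surely or $\mu_a(X)>y$ almost surely.

Part (ii) holds for continuous outcomes. It also holds for binary outcomes with $0<\mu_a<1$, and for nonnegative outcomes with $\mu_a>0$ whose only atom is at zero.

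**Theorem 1.** *Suppose $P$ satisfies Assumptions 1–3. The following are equivalent:*

*(a) $\mathrm{TE}$ is identified at $P$;*

*(b) $\mathrm{NDE},\mathrm{NIE}_1,\dots,\mathrm{NIE}_K$ are all identified at $P$;*

*(c) the law of $(X,W)$ is identified at $P$;*

*(d) bounded completeness holds.*

Thus a single number, the total effect, is identified only when an entire distribution is. The next theorem treats the effects one at a time.

**Theorem 2.** *Suppose $P$ satisfies Assumptions 1–2 and one of the following conditions.*

*(i) $Y$ is binary and $0<E(Y\mid X,A,\bar M_K)<1$. For some $\theta<1$, the range of each $M_k$ is covered by countably many sets $B$ with $P(M_k\in B\mid X,A,\bar M_{k-1})\le\theta$.*

*(ii) Each of $M_1,\dots,M_K,Y$ has a bounded Lebesgue density given $X$, $A$ and the earlier mediators.*

*If $\mathrm{NDE}$, some $\mathrm{NIE}_k$, or some $\psi(\bar a)$ with $a_{K+1}=1$ is identified at $P$, then $Ah=0$ for every $h\in\mathcal N$. Equivalently, the law of $(X,W)$ given $A=1$ is identified at $P$.*

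The condition on the mediators in (i) only excludes mediators that are nearly deterministic.

**Remark 3.1.** Assumption 3(ii) cannot be removed. Let $X,A,R$ be fair coins and let $Y$ be uniform on $\{-1,0,1\}$, all independent of one another and of the mediators. Let $Z=X$ if $Y\ne0$, and let $Z$ be a fresh coin if $Y=0$. Then $\mathcal N$ is nontrivial, but its elements vanish on $\{Y\ne0\}$. Every compatible law has $\mu_0=\mu_1=0$, so $\mathrm{TE}$ is identified.

**Remark 3.2.** The theorems rely on nonresponse being allowed to depend on the outcome. If $\pi$ depends only on $(X,A)$, as in Yang et al. (2019), the perturbations are functions of $(X,A)$ and the effects are linear in them.

**Remark 3.3.** The necessity proofs use only the compatibility of $P_h$ for small $h\in\mathcal N$. They therefore apply unchanged when $X$ is never observed and $Z$ is a mismeasured or coarsened version of it with known conditional law.

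## 4 Estimation

We now assume completeness and study the cost of ill-posedness. Let $X$ and $Z$ take values in the torus $\mathbb T^d$. Let $Y$ be binary, and let each mediator take finitely many values, at least two. Then $W$ ranges over a finite set $\mathcal W$.

Write $p_w(x)$ for the density of $X$ on $\{W=w\}$, and put $\eta_w(x)=1/\pi(x,w)$. Every effect has the form
$$
\Psi=\int F\{p(x)\}\,dx,\qquad p=(p_w)_{w\in\mathcal W}.
$$
Here $F(p)$ is $\sum_wp_w$ times the effect computed, without covariates, from the probability vector $p/\sum_wp_w$. It is smooth on the positive orthant.

Let $k_w(z\mid x)$ be the unknown conditional density of $Z$, and let $T_wu(z)=\int k_w(z\mid x)u(x)\,dx$. We measure ill-posedness by one of the functions
$$
\lambda(t)=(1+t)^{-\tau}\quad\text{(mild)},\qquad \lambda(t)=\exp\{-(t/t_0)^b\}\quad\text{(severe)},
$$
with $\tau,b,t_0>0$. Let $\|\cdot\|$ be the $L_2$ norm. The norms $\|u\|_s$, $\|u\|_\lambda$ and $\|u\|_{1/\lambda}$ multiply the $j$th Fourier coefficient of $u$ by $(1+|j|)^s$, $\lambda(|j|)$ and $1/\lambda(|j|)$, respectively.

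**Assumption 4 (Smoothness).** For each $w$: $\|p_w\|_s\le L$, $\|\eta_w\|_s\le L$, $p_w\ge1/L$ and $\eta_w\ge1+1/L$.

**Assumption 5 (Ill-posedness).** For each $w$ and each $u\in L_2$,
$$
L^{-1}\|u\|_\lambda\le\|T_wu\|\le L\|u\|_\lambda,\qquad \|T_wu\|_{1/\lambda}\le L\|u\|,\qquad L^{-1}\le T_w1\le L.
$$

Assumption 5 is a link condition of the kind used by Chen and Reiss (2011). It holds if $Z$ is $X$ plus noise whose Fourier coefficients are of order $\lambda$, but no convolution structure is required.

Let $\mathcal P$ be the class of laws satisfying Assumptions 1, 4 and 5. We take $L$ large enough that $\mathcal P$ contains a law with $p_w\equiv1/|\mathcal W|$ and $\eta_w\equiv2$ at which the inequalities of Assumption 4 are strict.

Let $V_J$ be the space of real trigonometric polynomials with frequencies $|j|\le J$. Write $\Pi_J$ for the projection onto $V_J$ and $q_J(\cdot)$ for its vector of standard orthonormal basis functions. We identify a polynomial with its coefficient vector. Put $J'=C_0J$, where $C_0$ is a large constant depending only on the class.

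In the mild case, take
$$
J_0=n^{1/(2s+2\tau+d)},\qquad J_1=n^{1/(2s+2\tau)},\qquad J_2=n^{2/(4s+4\tau+d)}.
$$
In the severe case, take all three equal to $t_0(\tfrac14\log n)^{1/b}$.

Split the sample into three equal parts, with empirical means $\mathbb E_0,\mathbb E_1,\mathbb E_2$, and write $I_w=I(W=w)$. The identity $E\{R\,\eta_W(X)\mid Z,W\}=1$ suggests the following procedure.

**Step 1.** For $J\in\{J_0,J_1\}$ and each $w$, compute
$$
\hat G_{w,J}=\mathbb E_0\{I_wR\,q_J(X)q_J(X)^{\mathrm T}\},\quad
\hat S_{w,J}=\mathbb E_0\{I_wR\,q_{J'}(Z)q_J(X)^{\mathrm T}\},\quad
\hat g_{w,J}=\mathbb E_0\{I_wq_{J'}(Z)\}.
$$

**Step 2.** With $+$ denoting the Moore–Penrose inverse, set
$$
\hat\eta_w=\hat S_{w,J_0}^+\hat g_{w,J_0},\qquad \hat p_w=\hat G_{w,J_0}\hat\eta_w,\qquad \hat B_w=\hat G_{w,J_1}\hat S_{w,J_1}^+.
$$

**Step 3.** For $i=1,2$, estimate $p_w-\hat p_w$ by
$$
\Delta^{(i)}_w=\mathbb E_i\Big(I_w\big[R\hat\eta_w(X)q_{J_1}(X)+\{1-R\hat\eta_w(X)\}\hat B_wq_{J_1'}(Z)\big]\Big)-\hat p_w .
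$$

**Step 4.** Return
$$
\hat\Psi=\int F(\hat p)+\big\langle\nabla F(\hat p),\Delta^{(1)}\big\rangle+\tfrac12\big\langle\Pi_{J_2}\Delta^{(1)},\nabla^2F(\hat p)\,\Pi_{J_2}\Delta^{(2)}\big\rangle ,
$$
or zero if $\hat p$ is not positive. The inner products integrate over $x$ and sum over $w$.

## 5 Large-sample properties

Let
$$
\rho_n=\begin{cases}n^{-4s/(4s+4\tau+d)}&\text{in the mild case},\\ (\log n)^{-2s/b}&\text{in the severe case},\end{cases}
\qquad r_n=n^{-1/2}+\rho_n .
$$

**Theorem 3.** *Suppose $s\ge d$. For every effect $\Psi$,*
$$
\lim_{C\to\infty}\limsup_{n\to\infty}\sup_{P\in\mathcal P}P\big(|\hat\Psi-\Psi|>Cr_n\big)=0 .
$$

Call $P_0\in\mathcal P$ *interior* if the inequalities of Assumption 4 are strict. Let $\mathcal P(P_0,\epsilon)$ consist of the laws in $\mathcal P$ that agree with $P_0$ on the event $\{R=1\}$ and satisfy $\max_w\|p_w-p_{0,w}\|_s\le\epsilon$. In this neighborhood the complete-case law is known, and so is the operator.

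**Theorem 4.** *Suppose $s>d/2$. For every effect $\Psi$, every interior $P_0$ and every $\epsilon>0$, there is $c>0$ such that*
$$
\liminf_{n\to\infty}\ \inf_{\tilde\Psi}\ \sup_{P\in\mathcal P(P_0,\epsilon)}P\big(|\tilde\Psi-\Psi|\ge c\rho_n\big)\ge\tfrac14 ,
$$
*where the infimum is over all estimators. Over the whole class $\mathcal P$, the same bound holds with $r_n$ in place of $\rho_n$.*

For $s\ge d$, the minimax rate is therefore $r_n$, and not knowing the operator costs nothing in rate. Root-$n$ estimation is possible if and only if the problem is mildly ill-posed and $s\ge\tau+d/4$.

**Remark 5.1.** Theorem 4 does not contradict the asymptotic normality theorem of Shan et al. (2024b), which concerns one fixed law. It shows that, below the threshold, no such theorem can hold uniformly over a neighborhood, even if a representer exists at its center. Any interval with coverage $0.95$ on $\mathcal P(P_0,\epsilon)$ has length at least $c\rho_n$ with $P_0$-probability at least $3/4$ for large $n$.

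**Remark 5.2.** For the total effect, the local lower bound does not need a discrete $W$. Suppose that $Y$ is bounded and nondegenerate given $A=1$, and that Assumption 1 holds. Suppose $(X,W)$ has a density $p(x,w)$, bounded away from zero and infinity, with respect to Lebesgue measure times the law of $W$. Suppose also that Assumption 5 holds uniformly in $w$. Then there is a bounded function $g$ such that the bound holds over the densities $p(x,w)+u(x)g(w)$ with $\|u\|_s\le\epsilon$ and the complete-case law held fixed.

## 6 Illustrations

**Example 1 (A binary shadow variable).** Let $X$ have a positive density on $[0,1]$ given $W$, and let $P(Z=1\mid X,W)=(1+2X)/4$. The covariate mean is identified, because $E(X)=2E(Z)-1/2$ under every compatible law.

Now split $[0,1]$ into three intervals. For each $w$, some nonzero step function on these intervals satisfies the two linear equations $E(h\mid Z=z,W=w)=0$, $z=0,1$. Hence completeness fails in both arms. Under the conditions of Theorems 1 and 2, none of $\mathrm{TE}$, $\mathrm{NDE}$ and $\mathrm{NIE}_k$ is identified, whatever the regression functions and the propensity score.

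**Example 2 (A Gaussian shadow variable).** Let $d=1$, and let $Z$ be $X$ plus Gaussian noise, modulo one. This is the severe case with $b=2$, so the minimax rate for every effect is $(\log n)^{-s}$.

Consider the law at which $X$ and $W$ are uniform and independent and $R$ is a fair coin. Its complete-data influence function depends on $W$ alone, so a representer trivially exists. The local rate is nevertheless logarithmic. In the same neighborhood, a multiple of the sample mean of $\cos(2\pi Z)$ estimates $E\{\cos(2\pi X)\}$ at the root-$n$ rate.

With Laplace noise instead, $\tau=2$, and root-$n$ estimation of the effects requires $s\ge9/4$.

## 7 Discussion

We have shown that the usual ways around incompleteness and ill-posedness do not extend from means to causal effects when nonresponse may depend on the outcome. An analyst who is unwilling to assume completeness must report bounds or restrict the model in some other way. An analyst who reports a root-$n$ interval that is valid over a smoothness class is assuming that the inverse problem is well enough conditioned for that smoothness.

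Several cases remain open. Theorem 2 does not cover a single effect with discrete mediators and a continuous outcome, although Theorem 1 covers the decomposition in that case. The upper bound requires a discrete $W$, $s\ge d$, and known $s$ and $\lambda$. We have not derived a limit distribution for $\hat\Psi$. Finally, our results assume that the response probability is bounded away from one. On that boundary, nonnegativity of the nonresponse odds can supply additional identifying information.

---

# Supplementary Material

**Outline.** Appendix A proves Lemma 1, derives a perturbation formula, and establishes the main lemma for continuous outcomes. Appendix B proves Theorems 1 and 2. Appendix C proves Theorem 3. Appendix D proves Theorem 4 and the remarks that follow it.

## Appendix A. Compatible laws

### A.1 Proof of Lemma 1

Let $P'$ be compatible with $P$. The two laws agree on $\{R=1\}$. By Assumption 1, they therefore have the same law of $Z$ given $(X,W)$, and $\pi'\,dP'_{X,W}=\pi\,dP_{X,W}$. Hence $P'=P_h$ with the bounded function $h=\pi/\pi'-1$. Equality of the laws of $(Z,W)$ gives $E(h\mid Z,W)=0$.

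Conversely, $P_h$ always agrees with $P$ on $\{R=1\}$. If $h\in\mathcal N$, it also has the same law of $(Z,W)$. These two facts determine the observed-data distribution. ∎

### A.2 A perturbation formula

Fix $\bar a$ with $a_{K+1}=1$. Let $k$ be the last index with $a_k=0$, and put $k=0$ if there is none. Define
$$
d\Lambda=dF(x)\prod_{j\le k}dF(m_j\mid x,a_j,\bar m_{j-1}),\qquad \mu=E(Y\mid X,A=1,\bar M_k).
$$
Then $\psi(\bar a)=\int\mu\,d\Lambda$. By Assumption 2, the density of $\Lambda$ with respect to the law of $(X,\bar M_k)$ given $A=1$ is bounded away from zero and infinity.

Let $h$ be small, have mean zero and vanish on $\{A=0\}$. Put
$$
v_{-1}=E(h\mid X),\quad v_j=E(h\mid X,A=1,\bar M_j),\quad u=E\{(Y-\mu)h\mid X,A=1,\bar M_k\}.
$$
Passing to $P_h$ multiplies $dF(x)$ by $1+v_{-1}$, and multiplies $dF(m_j\mid x,1,\bar m_{j-1})$ by $(1+v_j)/(1+v_{j-1})$. Conditional laws in the control arm do not change. Hence
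$$
\psi(\bar a)(P_h)=\int\ell_h\Big(\mu+\frac{u}{1+v_k}\Big)d\Lambda,\qquad
\ell_h=(1+v_{-1})\prod_{1\le j<k,\ a_j=1}\frac{1+v_j}{1+v_{j-1}} . \tag{A.1}
$$
The factor $\ell_h$ involves only those $v_j$ with $j<k$, and $\int\ell_h\,d\Lambda=1$. Also, $\psi_{K+1}(P_h)$ is affine in $h$.

When $k=0$, we have $v_{-1}=e\,v_0$ with $e(X)=P(A=1\mid X)$. Therefore
$$
\psi_0(P_h)=(\text{affine in }h)+\int\frac{u}{1+v_0}\,dc,\qquad dc=(1-e)\,dF(x). \tag{A.2}
$$

### A.3 The main lemma

**Lemma A.1.** *Let $c$ and $\nu$ be finite measures on standard Borel spaces. Let $\mu\in L_1(c)$, and let $y(w)$ and $\kappa(x,w)$ be bounded and measurable. For bounded $g$, put*
$$
v_g(x)=\int g(w)\kappa(x,w)\,d\nu(w),\qquad u_g(x)=\int\{y(w)-\mu(x)\}g(w)\kappa(x,w)\,d\nu(w).
$$
*Suppose that*
$$
\int u_g\,v_g^{\,j}\,dc=0\quad\text{for all }j\ge1\text{ and all bounded }g. \tag{A.3}
$$
*Suppose also that, for each atom $y_0$ of the distribution of $y$ under $\nu$, either $\mu<y_0$ a.e. or $\mu>y_0$ a.e. Then $\kappa=0$ almost everywhere.*

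*Proof.* The left side of (A.3) is a homogeneous polynomial in $g$. By polarization, its symmetric kernel vanishes almost everywhere. Thus, for each $m\ge2$ and $\nu^m$-almost every $(w_1,\dots,w_m)$,
$$
\int\Big(\prod_{i=1}^m\kappa_i\Big)\sum_{i=1}^m(y_i-\mu)\,dc=0, \tag{A.4}
$$
where $y_i=y(w_i)$ and $\kappa_i=\kappa(\cdot,w_i)$.

We first extend (A.4) to tuples with repeated points. Let $\mathcal S$ be the support of the image of $\nu$ under the map $w\mapsto(y(w),\kappa(\cdot,w))$ into the separable space $\mathbb R\times L_1(c)$. Almost every $w$ is mapped into $\mathcal S$, and the functions occurring in $\mathcal S$ are uniformly bounded. By dominated convergence, the left side of (A.4) is continuous on $\mathcal S^m$. It therefore vanishes on all of $\mathcal S^m$.

Take two points $(y_1,\kappa_1)$ and $(y_2,\kappa_2)$ of $\mathcal S$. Apply (A.4) with $p$ copies of the first and $q$ copies of the second. For $\Phi(s,t)=s^pt^q$ with $p+q\ge2$, this reads
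$$
\int\big\{(y_1-\mu)\,\kappa_1\,\partial_s\Phi(\kappa_1,\kappa_2)+(y_2-\mu)\,\kappa_2\,\partial_t\Phi(\kappa_1,\kappa_2)\big\}\,dc=0. \tag{A.5}
$$
Polynomials are dense in $C^1$ of a square. Hence (A.5) holds for every $C^1$ function $\Phi$ with $\nabla\Phi(0)=0$.

Choose $\Phi(s,t)=s^2/(s^2+t^2+\epsilon)$. Then
$$
s\,\partial_s\Phi=\frac{2s^2(t^2+\epsilon)}{(s^2+t^2+\epsilon)^2},\qquad t\,\partial_t\Phi=\frac{-2s^2t^2}{(s^2+t^2+\epsilon)^2}.
$$
Both are bounded by $1/2$ in absolute value. As $\epsilon\downarrow0$, they converge to $Q$ and $-Q$, where $Q(s,t)=2s^2t^2/(s^2+t^2)^2$ and $Q(0,0)=0$. The terms containing $\mu$ cancel in the limit, leaving
$$
(y_1-y_2)\int Q(\kappa_1,\kappa_2)\,dc=0 .
$$
Consequently $\kappa_1\kappa_2=0$ almost everywhere whenever $y_1\ne y_2$.

If $y_1$ is an atom, (A.4) with two copies of the first point gives $\int\kappa_1^2(y_1-\mu)\,dc=0$, so $\kappa_1=0$. On the set $\mathcal W_1$ where $y(w)$ is not an atom, almost all pairs have distinct values of $y$. Hence
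$$
\int\Big(\int_{\mathcal W_1}|\kappa(x,w)|\,d\nu(w)\Big)^2dc(x)=0 .
$$
This proves the lemma. ∎

## Appendix B. Identification

We repeatedly use the fact that $g(W)h\in\mathcal N$ whenever $h\in\mathcal N$ and $g$ is bounded.

### B.1 Proof of Theorem 1

Lemma 1 gives the equivalence of (c) and (d). Clearly (c) implies (b), and (b) implies (a).

Assume (a), and let $h\in\mathcal N$. By symmetry between the arms, it suffices to prove $Ah=0$. After multiplying by an indicator, we may assume that $h$ vanishes outside
$$
\{w:\ a=1,\ |y|\le N,\ \sup_xf(w\mid x)\le N\},
$$
where $N$ is arbitrary. Let $\nu$ be the law of $W$ restricted to this set, and put $\kappa(x,w)=h(x,w)f(w\mid x)/e(x)$.

For bounded $g$ and small $t$, the law $P_{tgh}$ is compatible with $P$. The total effect is thus constant in $t$. By (A.2), the function
$$
t\mapsto t\int\frac{u_g}{1+tv_g}\,dc
$$
is linear near zero, where $\mu=\mu_1$. Expanding in $t$ gives (A.3).

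By Assumption 3 and Lemma A.1, $\kappa=0$ almost everywhere. Since $c$ is equivalent to the law of $X$, we conclude that $h=0$. ∎

### B.2 Proof of Theorem 2

Each effect in the theorem is $\pm\psi(\bar a)$, with index $k$ as in Section A.2, plus a companion term. For $\psi(\bar a)$ itself there is no companion. For $\mathrm{NDE}$, we have $k=K$ and the companion is affine in $h$. For $\mathrm{NIE}_k$, the companion is $\psi_{k-1}$, whose expansion (A.1) involves only those $v_j$ with $j<k$.

*Case (i).* Suppose that some nonzero $h\in\mathcal N$ vanishes on $\{A=0\}$. Replacing $Y$ by $1-Y$ if necessary, we may assume $Yh\ne0$.

There is a bounded $g(W)$ with $E(gYh\mid X,A=1,\bar M_k)\neq0$. Otherwise $Yh$ would be orthogonal to every product of a bounded function of $X$ and a bounded function of $W$. If $k\ge1$, multiply $g$ by $I(M_k\in B)$, choosing one of the covering sets $B$ so that this conditional expectation remains nonzero.

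Rename $gYh$ as $h$, and rescale it so that $\|v_k\|_\infty=1$. We may assume $\theta\ge1-\varepsilon$. Then $\|v_j\|_\infty\le\theta$ for $-1\le j<k$. Since $u=(1-\mu)v_k$, formula (A.1) becomes
$$
1-\psi(\bar a)(P_{th})=\int(1-\mu)\frac{\ell_{th}}{1+tv_k}\,d\Lambda . \tag{B.1}
$$

Fix $\theta<\theta_1<\theta_2<\theta_3<1$. The function $t\mapsto\ell_{th}$ is analytic and uniformly bounded on $|t|\le1/\theta_1$. Its Taylor coefficients therefore satisfy $|\ell_i|\le C\theta_1^i$. For real $t$ in this disc, it is also bounded below by a positive constant.

The coefficient of $t^m$ in (B.1) is
$$
\int(1-\mu)\sum_{i\le m}\ell_i\,(-v_k)^{m-i}\,d\Lambda .
$$
The set $\{|v_k|\le\theta_2\}$ contributes $O(m\theta_2^m)$. On its complement, the sum equals $(-v_k)^m$ times a factor that converges uniformly to the value of $\ell_{th}$ at $t=-1/v_k$. For large even $m$, the sum is therefore at least a positive constant times $|v_k|^m$ there.

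The set $\{|v_k|>\theta_3\}$ has positive measure, and $1-\mu>0$. Hence the coefficient is at least $c\,\theta_3^m$ for large even $m$, with $c>0$. The coefficients of the companion term are $O(\theta_1^m)$. The effect is thus not constant in $t$ near zero, and by Lemma 1 it is not identified.

*Case (ii).* Suppose the effect is identified. Let $h\in\mathcal N$ vanish unless $A=1$ and $(\bar M_K,Y)$ lies in a given bounded set. If $k=0$, the argument of Section B.1 applies, with Lebesgue measure on that set in place of $\nu$. Let $k\ge1$.

For any $\theta>0$, partition the range of $M_k$ into countably many sets $B$ of conditional probability at most $\theta$. This is possible because its conditional density is bounded. Put $h_B=hI(M_k\in B)$. The quantities $v_k$ and $u$ for $h_B$ are those for $h$, multiplied by $I(M_k\in B)$. For $j<k$,
$$
|v_j^B|\le\theta\|h\|_\infty,\qquad \sum_B|v_j^B|\le\|h\|_\infty,\qquad\text{and so}\qquad \sum_B|v_j^B|^2=O(\theta).
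$$
Insert $th_B$ into (A.1) and sum over $B$. For small fixed $t$, this gives
$$
\sum_B\big\{\psi(\bar a)(P_{th_B})-\psi(\bar a)(P)\big\}=tC_h+\int\frac{tu}{1+tv_k}\,d\Lambda+O(\theta),
$$
where $C_h$ does not depend on the partition. The same sum for the companion is a linear function of $t$, also independent of the partition, plus $O(\theta)$.

Every $P_{th_B}$ is compatible with $P$, so the corresponding sum for the effect is zero. Letting $\theta\to0$ and expanding in $t$ yields $\int u\,v_k^{\,j}\,d\Lambda=0$ for all $j\ge1$.

Put $W'=(M_{k+1},\dots,M_K,Y)$, and replace $h$ by $g(W')I(\bar M_k\in D)h$ for an arbitrary measurable set $D$. It follows that, for almost every $\bar m_k$, condition (A.3) holds with
$$
c=\Lambda(dx\mid\bar m_k),\qquad \kappa(x,w')=h(x,1,\bar m_k,w')\,f(w'\mid x,1,\bar m_k),
$$
and with $\nu$ equal to Lebesgue measure on a bounded set. One null set of values $\bar m_k$ serves for a countable family of functions $g$ that is dense in $L_1(\nu)$. By continuity it serves for all bounded $g$.

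The outcome has no atoms under $\nu$, so Lemma A.1 gives $h=0$. The bounded set was arbitrary, which completes the proof. ∎

## Appendix C. Proof of Theorem 3

We write $\lesssim$ for inequalities whose constants do not depend on $n$ or on $P\in\mathcal P$. For random quantities, they hold with any prescribed probability less than one, for large $n$, with constants depending on that probability.

For $s>d/2$, the Sobolev space $H^s$ is an algebra, and composition with a smooth function maps bounded sets to bounded sets (Runst and Sickel, 1996). We also use $\|u\|_\infty\lesssim J^{d/2}\|u\|$ for $u\in V_J$, and $\|u-\Pi_Ju\|_\infty\lesssim J^{d/2-s}\|u\|_s$. Until Section C.4, we fix $w$ and omit it.

### C.1 The estimated operators

The complete-case density $f=p/\eta$ is bounded away from zero and infinity. The densities of $X$ and $Z$ are bounded. For $u\in V_J$, the expectations of $\hat G$ and $\hat S$ act as $Gu=\Pi_J(fu)$ and $Su=\Pi_{J'}T(fu)$. We claim that
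$$
\lambda(J)\|u\|\lesssim\|Gu\|_\lambda\lesssim\|Su\|. \tag{C.1}
$$
The first inequality follows from $\|u\|^2\lesssim\langle Gu,u\rangle\le\|Gu\|_\lambda\|u\|/\lambda(J)$. For the second, Assumption 5 gives
$$
\|Su\|\ge L^{-1}\|fu\|_\lambda-L\lambda(J')\|fu\|.
$$
Moreover, $\|fu\|_\lambda\ge\|Gu\|_\lambda\gtrsim\lambda(J)\|fu\|$. We choose $C_0$ so that $\lambda(J')/\lambda(J)$ is small enough to absorb the negative term.

The matrix Bernstein inequality (Tropp, 2012, Theorem 1.6) applies to independent centered $d_1\times d_2$ matrices with norm at most $U$ and total variance parameter $\sigma^2$. It bounds the probability that their sum has norm at least $t$ by $(d_1+d_2)\exp\{-t^2/(2\sigma^2+2Ut/3)\}$. Here $U\lesssim J^d$ and $\sigma^2\lesssim nJ^d$, so
$$
\|\hat G-G\|_{\rm op}+\|\hat S-S\|_{\rm op}\lesssim\epsilon_J:=(J^d\log n/n)^{1/2}.
$$
For $J\in\{J_0,J_1\}$ we have $\epsilon_J=o\{\lambda(J)\}$. Hence (C.1) also holds for $\hat G$ and $\hat S$. In particular, $\hat S^+\hat S$ is the identity, and
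$$
\|\hat S^+v\|\lesssim\|v\|/\lambda(J),\qquad\|\hat G\hat S^+v\|_\lambda\lesssim\|v\|. \tag{C.2}
$$

Let $\eta_J$ be the projection of $\eta$ onto $V_J$ in $L_2(f)$. Then $\|\eta-\eta_J\|\lesssim J^{-s}$ and $\|\eta_J\|_\infty\lesssim1$. The function $p-f\eta_J$ is orthogonal to $V_J$. Therefore
$$
G\eta_J=\Pi_Jp,\qquad z_J:=\Pi_{J'}T(p-f\eta_J)\ \text{ satisfies }\ \|z_J\|\lesssim\lambda(J)J^{-s}. \tag{C.3}
$$

### C.2 The initial estimator

Take $J=J_0$, for which $(J^d/n)^{1/2}\lesssim\lambda(J)J^{-s}$. The vector
$$
\hat g-\hat S\eta_J=\mathbb E_0[I_wq_{J'}(Z)\{1-R\eta_J(X)\}]
$$
has mean $z_J$ and total variance $O(J^d/n)$. By (C.2) and (C.3), $\|\hat\eta-\eta_J\|\lesssim J_0^{-s}$.

Next, $\hat p-\Pi_Jp=\hat G(\hat\eta-\eta_J)+(\hat G-G)\eta_J$. The last term is centered and has total variance $O(J^d/n)$. Writing $\delta=p-\hat p$, we obtain
$$
\|\delta\|+\|\hat\eta-\eta\|\lesssim J_0^{-s},\qquad \|\delta\|_s+\|\hat\eta\|_\infty\lesssim1,\qquad \|\delta\|_\infty\lesssim J_0^{d/2-s}. \tag{C.4}
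$$

### C.3 The correction terms

Now take $J=J_1$ and condition on the first subsample. Put $\vartheta=\eta_{J_1}-\hat\eta$ and $\zeta=\lambda(J_1)J_1^{-s}$. The conditional mean of $\Delta^{(i)}$ is $G\hat\eta+\hat B(z_{J_1}+S\vartheta)-\hat p$. Since $\hat B\hat S=\hat G$, we can write
$$
\Delta^{(i)}=\Pi_{J_1}\delta+\beta+\xi^{(i)},\qquad \beta=\hat Bz_{J_1}+\hat B(S-\hat S)\vartheta+(\hat G-G)\vartheta ,
$$
where $\xi^{(1)}$ and $\xi^{(2)}$ are conditionally independent and centered.

By (C.2)–(C.4), $\|\beta\|_\lambda\lesssim\zeta+\epsilon_{J_1}J_0^{-s}$, and the second term is $O(\zeta)$. In the severe case this is immediate. In the mild case, $\zeta\asymp n^{-1/2}$, and the claim reduces to $d(2s+2\tau+d)<4s(s+\tau)$, which holds for $s\ge d$.

By duality, (C.2) gives $\|\hat B^{\mathrm T}u\|\lesssim\|u\|_{1/\lambda}$. Since $\hat\eta$ and the densities of $X$ and $Z$ are bounded,
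$$
\|\beta\|_\lambda\lesssim\zeta,\qquad \operatorname{var}\langle u,\xi^{(i)}\rangle\lesssim\|u\|_{1/\lambda}^2/n\quad(u\in V_{J_1}). \tag{C.5}
$$

For $J\le J_1$, we have $\|\Pi_Ju\|_{1/\lambda}\lesssim\{1+J_1^{-s}/\lambda(J_1)\}\|u\|_s$. Also $n^{-1/2}\lesssim\zeta$. Thus, if $u$ depends only on the first subsample and $\|u\|_s\lesssim1$, then
$$
|\langle u,\Pi_J(\beta+\xi^{(i)})\rangle|\lesssim\zeta+J_1^{-2s}\lesssim r_n . \tag{C.6}
$$

### C.4 Conclusion

Put $\phi=\nabla F(\hat p)$ and $H=\nabla^2F(\hat p)$. By (C.4), $\hat p$ takes values in a fixed compact subset of the positive orthant, and the entries of $\phi$ and $H$ are bounded in $H^s$. Taylor's theorem gives
$$
\Psi=\int F(\hat p)+\langle\phi,\delta\rangle+\tfrac12\langle\delta,H\delta\rangle+O(J_0^{d/2-3s}).
$$
The remainder is $O(\rho_n)$. In the severe case this follows from $s>d/2$. In the mild case, $3s-d/2\ge5s/2$, and $\tfrac52(4s+4\tau+d)\ge4(2s+2\tau+d)$ because $s\ge d$.

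For the linear term, $|\langle\phi,\delta-\Pi_{J_1}\delta\rangle|\lesssim J_1^{-2s}$. Together with (C.6), this gives $|\langle\phi,\Delta^{(1)}-\delta\rangle|\lesssim r_n$.

For the quadratic term, write $\Pi=\Pi_{J_2}$ and $\lambda_2=\lambda(J_2)$. First,
$$
|\langle\Pi\delta,H\Pi\delta\rangle-\langle\delta,H\delta\rangle|=|\langle\Pi\delta-\delta,H(\Pi\delta+\delta)\rangle|\lesssim J_2^{-2s}\asymp\rho_n .
$$
The cross terms $\langle H\Pi\delta,\Pi(\beta+\xi^{(i)})\rangle$ are $O(r_n)$ by (C.6).

Finally, (C.5) shows that $\|\Pi\beta\|\lesssim\zeta/\lambda_2$. It also shows that the covariance operator of $\Pi\xi^{(i)}$ has norm $O\{1/(n\lambda_2^2)\}$ on a space of dimension $O(J_2^d)$. By independence,
$$
|\langle\Pi(\beta+\xi^{(1)}),H\,\Pi(\beta+\xi^{(2)})\rangle|\lesssim\frac{\zeta^2+\zeta n^{-1/2}+J_2^{d/2}/n}{\lambda_2^2}\lesssim J_2^{-2s}.
$$
Adding these bounds proves the theorem. ∎

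## Appendix D. Proof of Theorem 4

### D.1 The curvature never vanishes

We first find vectors $\alpha',\alpha''\in\mathbb R^{\mathcal W}$ such that $\alpha'^{\mathrm T}\nabla^2F(p)\,\alpha''<0$ for every positive $p$.

Fix $\bar m$, and let $\alpha'$ move mass from the cell $(1,\bar m,0)$ to the cell $(1,\bar m,1)$. For $\psi(\bar a)$ with $a_{K+1}=1$, the derivative of $F$ in this direction is
$$
\Omega=\frac1{p(A=1)}\prod_{k:\,a_k=0}\frac{p(m_k\mid A=0,\bar m_{k-1})}{p(m_k\mid A=1,\bar m_{k-1})},
$$
where the probabilities are computed from $p/\sum_wp_w$.

Let $\alpha''$ add mass to the cell $(1,\bar m,1)$. This increases every denominator, so $\Omega$ has a strictly negative derivative. The same vectors work for $\mathrm{TE}$ and $\mathrm{NDE}$, because $\psi_{K+1}$ is constant along $\alpha'$. The case $a_{K+1}=0$ is symmetric.

For $\mathrm{NIE}_k$, the derivative along $\alpha'$ is
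$$
\Omega'\left\{1-\frac{p(m_k\mid A=0,\bar m_{k-1})}{p(m_k\mid A=1,\bar m_{k-1})}\right\},
$$
where $\Omega'>0$ depends only on the law of $(A,\bar M_{k-1})$. Let $\alpha''$ move mass within the control arm from another value of $M_k$ to $m_k$, keeping $\bar m_{k-1}$ fixed. The derivative of this expression is again strictly negative.

In every case, the symmetric matrix $\int\nabla^2F\{p_0(x)\}\,dx$ is nonzero. Hence there is a constant vector $\alpha$ such that $H_\alpha=\alpha^{\mathrm T}\nabla^2F(p_0)\alpha$ has nonzero integral.

### D.2 The alternatives

We use a random-sign mixture, as in Ingster and Suslina (2003). Take $J=n^{2/(4s+4\tau+d)}$ in the mild case and $J=t_0(\log n)^{1/b}$ in the severe case. Then
$$
J^{-2s}\asymp\rho_n,\qquad n\lambda(J)^2J^{-2s-d/2}\lesssim1.
$$

Let $\chi_1,\dots,\chi_D$ be the orthonormal sines and cosines with frequencies $J<|j|\le2J$. Then $D\asymp J^d$ and $\sum_l\chi_l^2\equiv D$. For independent uniform signs $\sigma_l$ and a small constant $c_0>0$, put
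$$
u_\sigma=\omega\sum_{l=1}^D\sigma_l\chi_l,\qquad \omega^2D=c_0J^{-2s}.
$$
Let $P_\sigma$ have densities $p_{0,w}+\alpha_wu_\sigma$, and the same complete-case densities $f_w$ and kernels $k_w$ as $P_0$. Its inverse response probabilities are $\eta_{0,w}+\alpha_wu_\sigma/f_w$. Since $\int u_\sigma=0$ and $\|u_\sigma\|_s^2\lesssim c_0$, every $P_\sigma$ lies in $\mathcal P(P_0,\epsilon)$ when $c_0$ is small.

The only part of the observed-data distribution that changes is the density of $Z$ on $\{R=0,W=w\}$. Under $P_0$ it equals $g_w=T_w(p_{0,w}-f_w)$, which is bounded away from zero. Under $P_\sigma$ it equals $g_w+\alpha_wT_wu_\sigma$.

Let $\mathcal L_\sigma$ be the likelihood ratio of the observed sample. Then
$$
E_0(\mathcal L_\sigma\mathcal L_{\sigma'})=\Big(1+\sum_w\alpha_w^2\int\frac{T_wu_\sigma\,T_wu_{\sigma'}}{g_w}\Big)^n\le\exp(\sigma^{\mathrm T}\Gamma\sigma'),
$$
where $\Gamma$ is a symmetric matrix. By Assumption 5, $\|\Gamma\|_{\rm op}\lesssim n\omega^2\lambda(J)^2$. Hence $\|\Gamma\|_{\rm F}\le D^{1/2}\|\Gamma\|_{\rm op}\lesssim c_0$.

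The moment generating function of a uniform sign is dominated by that of a standard normal variable. Applying this to $\sigma$ and then to $\sigma'$ gives, for small $c_0$,
$$
E\exp(\sigma^{\mathrm T}\Gamma\sigma')\le\det(I-\Gamma^2)^{-1/2}\le\exp(\|\Gamma\|_{\rm F}^2).
$$
We may therefore choose $c_0$ so that the total variation distance between the sample law under $P_0$ and its mixture over $\sigma$ is at most $1/10$.

### D.3 Separation

With $\phi_\alpha=\alpha^{\mathrm T}\nabla F(p_0)\in H^s$,
$$
\Psi(P_\sigma)-\Psi(P_0)=\int\phi_\alpha u_\sigma+\tfrac12\int H_\alpha u_\sigma^2+O(J^{d/2-3s}).
$$
The linear term has mean zero and standard deviation $O(\omega J^{-s})=o(J^{-2s})$. The quadratic term has mean $\tfrac12c_0J^{-2s}\int H_\alpha$ and standard deviation $O(\omega^2D^{1/2})=o(J^{-2s})$. Thus, for some $c>0$, we have $|\Psi(P_\sigma)-\Psi(P_0)|\ge2c\rho_n$ with prior probability tending to one.

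Let $m$ be the largest probability, over $P_0$ and the $P_\sigma$, that a given estimator errs by at least $c\rho_n$. Consider the event $|\tilde\Psi-\Psi(P_0)|<c\rho_n$. It has probability at least $1-m$ under $P_0$. Under the mixture it has probability at most $(1+m)/2$, provided that separation holds with prior probability at least $1/2$. Hence $1-m-1/10\le(1+m)/2$, so $m>1/4$. This proves the local bound.

For the term $n^{-1/2}$, note that $F$ is analytic and nonconstant on the probability simplex. Arbitrarily close to the uniform vector, it therefore has a nonzero derivative in some direction that preserves total mass. Take the corresponding interior law with constant densities. Perturb it by $c_1n^{-1/2}$ in that direction, holding the complete-case law fixed. The chi-square divergence per observation is $O(c_1^2/n)$, while $\Psi$ changes by a quantity of order $c_1n^{-1/2}$. For small $c_1$, the same testing argument completes the proof. ∎

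### D.4 Proofs of Remarks 5.1 and 5.2

Consider an interval with coverage $0.95$ on $\mathcal P(P_0,\epsilon)$. Under the mixture, it contains a point at distance at least $2c\rho_n$ from $\Psi(P_0)$ with probability at least $0.95-o(1)$. Under $P_0$, the same event has probability at least $0.85-o(1)$. The interval also contains $\Psi(P_0)$ with probability at least $0.95$. Both events therefore occur with probability at least $0.8-o(1)$, which proves Remark 5.1.

For Remark 5.2, choose a bounded $g$, vanishing on $\{A=0\}$, with $E\{g(W)\}=1$ and $y^*=E\{Yg(W)\}>\|Y\|_\infty$. Such a signed function exists because $Y$ is nondegenerate given $A=1$.

Let $d_a(x)$ be the density of $X$ on $\{A=a\}$. By (A.2), adding $u_\sigma(x)g(w)$ to the density changes the total effect by a linear functional of $u_\sigma$ minus
$$
\int\frac{d_0\,(y^*-\mu_1)\,u_\sigma^2}{d_1(d_1+u_\sigma)}\,dx\gtrsim c_0J^{-2s}.
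$$
By symmetry of the signs, the linear functional is nonpositive with prior probability at least $1/2$. The calculation in Section D.2 is unchanged, with an integral over $w$ in place of the sum. The testing argument in Section D.3 then gives the claim. ∎
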